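\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\title{\sc Sublinear singular elliptic problems with convection term: a short proof by the torsion function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the existence, nonexistence and threshold theorems of
Ghergu and R\u adulescu for positive classical solutions of
$-\Delta u+K(x)g(u)+|\nabla u|^a=\la f(x,u)$ with zero Dirichlet data. Here $g$ is
singular at the origin, $f$ is sublinear at infinity and $0<a\le 2$. All the existence
statements follow from the fact that one strict sub-solution already yields a solution.
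Both nonexistence statements follow from one inequality, obtained by composing a second
primitive of $g$ with the torsion function. The arguments use only the maximum principle,
linear estimates for the Laplacian and Schauder's fixed point theorem.
\end{abstract}

\section{Introduction and the main results}

Elliptic equations whose reaction term blows up where the solution vanishes occur in
models of catalysis, of heat conduction and of non-Newtonian flow. Their study goes back to
Fulks and Maybee \cite{fm}, and the approach by regularization to Crandall, Rabinowitz and
Tartar \cite{crt}, among others. When the singular term is an absorption, a positive
solution can exist only if the source is strong enough. For equations without gradient
term, see D\'\i az, Morel and Oswald \cite{dmo}, Shi and Yao \cite{sy1}, D\'avila and
Montenegro \cite{dm}, and Ghergu and R\u adulescu \cite{gr1}.

Let $\Omega\subset\RR^N$, $N\ge2$, be a bounded domain with smooth boundary. The subject of
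this note is the problem
$$
\left\{\begin{array}{ll}
-\Delta u+K(x)g(u)+|\nabla u|^a=\la f(x,u)\quad&\mbox{in }\Omega,\\
u>0&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega,
\end{array}\right.\eqno(1)_\la
$$
with $\la>0$, $0<a\le2$ and $K\in C^{0,\gamma}(\overline\Omega)$ for some $\gamma\in(0,1)$.
Solutions are always classical, that is, of class $C^2(\Omega)\cap C(\overline\Omega)$.
The nonlinearities are locally H\"older continuous and satisfy:

\medskip
\noindent$(f)$\quad $f:\overline\Omega\times[0,\infty)\to[0,\infty)$ is positive for $s>0$, and
$f(x,s)/s\to0$ as $s\to\infty$, uniformly in $x$;

\medskip
\noindent$(g)$\quad $g:(0,\infty)\to[0,\infty)$ is nonincreasing, and $g(s)\to+\infty$ as $s\to0^+$.

\medskip
The three theorems below are due to Ghergu and R\u adulescu \cite{gr}. They assume in
addition that $f(x,s)$ is nondecreasing in $s$, that $f(x,s)/s$ is nonincreasing in $s$,
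and that $f(x,s)/s\to\infty$ as $s\to0^+$. We shall not need these three conditions.

The first theorem covers the case where the singular term is a source. The potential is
allowed to vanish on $\partial\Omega$ at any rate.

\begin{theorem}\label{th0}
If $K<0$ in $\Omega$, then $(1)_\la$ has a classical solution for every $\la>0$.
\end{theorem}

For a positive potential, the answer depends on whether $g$ is integrable near the origin.

\begin{theorem}\label{th1}
If $K>0$ in $\overline\Omega$ and $\int_0^1g(s)\,ds=+\infty$, then there is no $\la>0$ for
which $(1)_\la$ has a classical solution.
\end{theorem}

In the integrable case there is a positive, finite threshold.

\begin{theorem}\label{th2}
If $K>0$ in $\overline\Omega$ and $\int_0^1g(s)\,ds<+\infty$, then there is
$\la^*\in(0,\infty)$ such that $(1)_\la$ has a classical solution for every $\la>\la^*$ and
has none for $0<\la<\la^*$.
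\end{theorem}

The proofs in \cite{gr} use a comparison lemma for sublinear equations in the tradition of
Brezis and Kamin \cite{bk}, an existence theorem of Shi and Yao \cite{sy2} that supplies
super-solutions, a solution of the singular equation $h''=g(h)$, and several auxiliary
nonlinear Dirichlet problems. The passage from an ordered sub- and super-solution to a
solution is invoked there as standard. The closest later work known to us is that of
Dupaigne, Ghergu and R\u adulescu \cite{dgr}, who replace $K$ by a weight depending on the
distance to the boundary. Their threshold theorem rests on the same tools. For strong
singularities they follow an idea of Zhang \cite{z}: they bound $u$ linearly near
$\partial\Omega$ by the maximum principle and then study its flux through interior surfaces.

Our proof differs in three respects.
\begin{itemize}
\item A strict sub-solution alone produces a solution, whatever the sign of $K$
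(Proposition \ref{p}). No super-solution of $(1)_\la$ is constructed, so the comparison lemma
and the theorem of Shi and Yao are not needed. We prove this principle in full, including the
gradient estimate.
\item The sub-solutions are written down directly, without solving any nonlinear equation.
\item A single barrier inequality (Lemma \ref{lnec}) gives both Theorem \ref{th1} and the
positivity of $\la^*$.
\end{itemize}

Several ingredients are borrowed. From \cite{gr} we keep the idea of composing a convex
profile with a function whose gradient does not vanish on $\partial\Omega$, and the use of a
solution as a sub-solution for larger $\la$. The linear upper bound that opens the proof of
Lemma \ref{lnec} is as in \cite{dgr}. Truncation is the usual device for equations with
gradient terms; see for instance Amann and Crandall \cite{ac}. The gradient estimate in
Lemma \ref{lgrad} is classical (Ladyzhenskaya and Ural'tseva \cite{lu}), and we prove it by
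the doubling of variables of Ishii and Lions \cite{il}.

Section 2 contains the existence principle. Theorems \ref{th0}, \ref{th1} and \ref{th2} are
proved in Sections 3, 4 and 5.

\section{An existence principle}

Let $\psi\in C^2(\overline\Omega)$ be the torsion function,
$$
-\Delta\psi=1\ \mbox{ in }\Omega,\qquad \psi=0\ \mbox{ on }\partial\Omega .
$$
Then $\psi>0$ in $\Omega$ and, by Hopf's lemma, $\nabla\psi\neq0$ on $\partial\Omega$. Put
$$
T=\max_{\overline\Omega}\psi,\qquad F(s)=\max_{\overline\Omega\times[0,s]}f .
$$
The function $F$ is nondecreasing, and $(f)$ gives $F(s)=o(s)$ as $s\to\infty$.

Fix $q>N$ and $0<\beta<1-N/q$. We use the following linear facts from
\cite[Chapters 7 and 9]{gt}.

\begin{itemize}
\item[(L1)] The inverse $(-\Delta)^{-1}$ of the Dirichlet Laplacian is bounded from
$L^q(\Omega)$ to $W^{2,q}(\Omega)$. On a smooth bounded domain, $W^{2,q}$ embeds compactly in
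$C^{1,\beta}$.
\item[(L2)] If $u_n\in C^2(\Omega)$, and $u_n$ and $\Delta u_n$ are bounded on compact sets
uniformly in $n$, then $(u_n)$ is bounded in $W^{2,q}_{\rm loc}(\Omega)$.
\item[(L3)] If $u\in W^{2,q}_{\rm loc}(\Omega)$ and $\Delta u$ is locally H\"older continuous,
then $u\in C^2(\Omega)$.
\end{itemize}

The convection term is controlled by the next lemma.

\begin{lem}\label{lgrad}
Let $B$ be a closed ball of center $x_0$ and radius $R$. If $u\in C^2(B)$ satisfies
$|u|\le A$ and $|\Delta u|\le A(1+|\nabla u|^2)$ in $B$ for some $A>0$, then
$|\nabla u(x_0)|\le\Lambda$, where $\Lambda$ depends only on $N$, $A$ and $R$.
\end{lem}

\begin{proof}
Take $x_0=0$ and $L=2A/R^2$. For $\Lambda>0$ to be fixed, let
$\omega(r)=\frac1{2A}\log(1+2A\Lambda r)$, so that
$$
\omega'=\Lambda e^{-2A\omega},\qquad \omega''=-2A(\omega')^2 .
$$
It suffices to show that
$$
\Phi(x,y)=u(x)-u(y)-\omega(|x-y|)-L|x|^2-L|y|^2\le0\quad\mbox{on }B\times B,
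$$
because the choice $y=0$ then gives $u(x)-u(0)\le\Lambda|x|+L|x|^2$.

Suppose that $\Phi$ has a positive maximum at $(x,y)$. Then $r=|x-y|>0$. Since
$u(x)-u(y)\le2A$, both points are interior to $B$, and $\omega(r)<2A$. Hence
$\sigma:=\omega'(r)\ge\Lambda e^{-4A^2}$. Choose an orthonormal basis $e_1,\dots,e_N$ with
$e_1=(x-y)/r$. The first order conditions read
$$
\nabla u(x)=\sigma e_1+2Lx,\qquad \nabla u(y)=\sigma e_1-2Ly .
$$
The second derivatives of $\Phi$ in the directions $(e_1,-e_1)$ and $(e_i,e_i)$, $i\ge2$, are
nonpositive. Adding them gives $\Delta u(x)-\Delta u(y)\le4\omega''(r)+4NL$. Therefore
$$
8A\sigma^2\le 4NL+|\Delta u(x)|+|\Delta u(y)|\le 4NL+2A\,(1+2\sigma^2+8L^2R^2),
$$
that is, $\sigma^2\le NL/A+1/2+4L^2R^2$. This contradicts $\sigma\ge\Lambda e^{-4A^2}$ once
$\Lambda$ is large in terms of $N$, $A$ and $R$.
\end{proof}

We call $v\in C^2(\Omega)\cap C(\overline\Omega)$ a {\it strict sub-solution} of $(1)_\la$ if
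$v>0$ in $\Omega$, $v=0$ on $\partial\Omega$, $-\Delta v$ is bounded above, and
$$
-\Delta v+K(x)g(v)+|\nabla v|^a<\la f(x,v)\quad\mbox{in }\Omega .
$$

\begin{prop}\label{p}
If $(1)_\la$ has a strict sub-solution $v$, then it has a classical solution $u\ge v$.
No sign condition on $K$ is required.
\end{prop}

\begin{proof}
Write $\Psi(x,s,p)=\la f(x,s)-K(x)g(s)-|p|^a$ and $\tau_n(t)=\max\{-n,\min\{t,n\}\}$, where
$n$ runs through the positive integers larger than $\sup_\Omega(-\Delta v)$.

\smallskip
{\it Step 1: truncated problems.} Consider the map
$$
w\longmapsto(-\Delta)^{-1}\,\tau_n\big(\Psi(\cdot,\max\{w,v\},\nabla w)\big)
$$
on $C^1(\overline\Omega)$. By (L1) its range is relatively compact in $C^1(\overline\Omega)$,
and by (L1) and dominated convergence it is continuous. Schauder's theorem
\cite[Corollary 11.2]{gt} gives a fixed point $u_n\in C^{1,\beta}(\overline\Omega)$, which
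vanishes on $\partial\Omega$. By (L3), $u_n\in C^2(\Omega)$.

\smallskip
{\it Step 2: lower bound.} If $v-u_n$ had a positive maximum, it would be attained in
$\Omega$. At that point $\max\{u_n,v\}=v$ and $\nabla u_n=\nabla v$, so
$$
-\Delta v\ \ge\ -\Delta u_n\ \ge\ \min\{n,\Psi(x,v,\nabla v)\}\ >\ -\Delta v ,
$$
which is absurd. Thus $u_n\ge v$, and
\begin{equation}\label{un}
-\Delta u_n=\tau_n\big(\Psi(x,u_n,\nabla u_n)\big)\quad\mbox{in }\Omega .
\end{equation}

{\it Step 3: upper bound.} Let $m_n=\max u_n$, $k=\max|K|$ and $\ep>0$. On the open set
$\{u_n>\ep\}$, equation \eqref{un} gives $-\Delta u_n\le\la F(m_n)+kg(\ep)$. The maximum
principle on this set yields
$$
u_n\le\ep+\big(\la F(m_n)+kg(\ep)\big)\psi\quad\mbox{in }\overline\Omega .
$$
For $\ep=1$ we get $m_n\le1+\big(\la F(m_n)+kg(1)\big)T$. Since $F(s)=o(s)$, the sequence
$(m_n)$ is bounded. Consequently, for every $\ep>0$ there is $C_\ep$, independent of $n$,
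such that
\begin{equation}\label{trap}
v\le u_n\le\ep+C_\ep\psi\quad\mbox{in }\overline\Omega .
\end{equation}

{\it Step 4: the limit.} On each compact subset of $\Omega$, \eqref{trap} confines $u_n$ to a
fixed compact subinterval of $(0,\infty)$. As $|p|^a\le1+|p|^2$, equation \eqref{un} gives
$|\Delta u_n|\le A(1+|\nabla u_n|^2)$ there, with $A$ independent of $n$. By Lemma
\ref{lgrad}, $\nabla u_n$ is bounded on compact sets uniformly in $n$, and hence so are
$\Psi(x,u_n,\nabla u_n)$ and $\Delta u_n$. In particular, on each compact set the truncation
in \eqref{un} is inactive for large $n$.

By (L2) and the compact embedding in (L1), a subsequence converges in
$C^1_{\rm loc}(\Omega)$, and weakly in $W^{2,q}_{\rm loc}(\Omega)$, to a function
$u\in C^{1,\beta}_{\rm loc}(\Omega)$ with $-\Delta u=\Psi(x,u,\nabla u)$. By \eqref{trap},
$0<v\le u\le\ep+C_\ep\psi$ in $\Omega$ for every $\ep>0$. So $u$ extends continuously by zero
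to $\partial\Omega$, and (L3) gives $u\in C^2(\Omega)$.
\end{proof}

\section{Proof of Theorem \ref{th0}}

Any positive function that is small enough, together with its gradient and its Laplacian, is
a strict sub-solution. To make this precise, choose $\delta>0$ with $g(\delta)\ge1$ and set
$$
\rho=\min\big\{\delta,\ \psi,\ |K|/2,\ (|K|/2)^{1/a}\big\}.
$$
This function is continuous and positive in $\Omega$. Let
$(\eta_j)_{j\ge1}\subset C_c^\infty(\Omega)$ be a locally finite partition of unity on
$\Omega$, and choose $\ep_j>0$ with
$\ep_j(\eta_j+|\nabla\eta_j|+|\Delta\eta_j|)\le2^{-j}\rho$. Then $v=\sum_j\ep_j\eta_j$ is
smooth and positive in $\Omega$, and
$$
v+|\nabla v|+|\Delta v|\le\rho .
$$
In particular, $\Delta v$ is bounded, $v$ tends to zero at $\partial\Omega$, and $g(v)\ge1$.
Since $K<0$,
$$
-\Delta v+K(x)g(v)+|\nabla v|^a\le\frac{|K|}2-|K|+\frac{|K|}2=0<\la f(x,v)\quad\mbox{in }\Omega .
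$$
Proposition \ref{p} now gives a solution for every $\la>0$. \qed

\section{Proof of Theorem \ref{th1}}

Here and in the next section the barriers have the form $h(\psi)$, and we use the identity
\begin{equation}\label{chain}
-\Delta\big(h(\psi)\big)=h'(\psi)-h''(\psi)|\nabla\psi|^2\quad\mbox{in }\Omega,
\qquad h\in C^2(0,T].
\end{equation}
Set $K_*=\min_{\overline\Omega}K$ and $C_0=T+\max_{\overline\Omega}|\nabla\psi|^2$. The next
lemma holds whether or not $g$ is integrable.

\begin{lem}\label{lnec}
Let $K_*>0$, let $u$ be a classical solution of $(1)_\la$, and let $M\ge\la F(\max u)$.
Then $u\le M\psi$ and
\begin{equation}\label{nec}
K_*\int_0^Tg(Mt)\,dt\le C_0M .
\end{equation}
\end{lem}

\begin{proof}
The equation gives
\begin{equation}\label{sup}
-\Delta(M\psi-u)\ge K_*\,g(u)\ge0\quad\mbox{in }\Omega,
\end{equation}
so $u\le M\psi$ by the maximum principle. For $\ep>0$ and $0\le t\le T$ put
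$$
G(t)=g(Mt+\ep),\qquad z(t)=\int_0^t\!\!\int_s^TG(r)\,dr\,ds .
$$
Since $G$ is nonincreasing, $z'\le TG$. Also $z''=-G$ and $G(\psi)\le g(u)$. By \eqref{chain},
$$
-\Delta\big(z(\psi)\big)\le C_0\,G(\psi)\le C_0\,g(u)\quad\mbox{in }\Omega .
$$
In view of \eqref{sup}, the function $C_0(M\psi-u)-K_*z(\psi)$ is superharmonic. It vanishes
on $\partial\Omega$, so it is nonnegative. As $u\ge0$ and $\psi$ takes every value in
$[0,T]$, we obtain $K_*z(t)\le C_0Mt$ on $[0,T]$. Dividing by $t$ and letting $t\to0^+$ gives
$$
K_*\int_0^Tg(Mr+\ep)\,dr=K_*z'(0)\le C_0M .
$$
Now \eqref{nec} follows by monotone convergence as $\ep\to0^+$.
\end{proof}

If $\int_0^1g(s)\,ds=+\infty$, the left-hand side of \eqref{nec} is infinite for every $M>0$.
Hence $(1)_\la$ has no classical solution, which proves Theorem \ref{th1}. \qed

\section{Proof of Theorem \ref{th2}}

Let $S$ be the set of those $\la>0$ for which $(1)_\la$ has a classical solution.

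\medskip
{\it Step 1: $S$ is nonempty.} Let $K^*=\max_{\overline\Omega}K$, and choose $b>0$ with
$b\,|\nabla\psi|^2>K^*$ on $\partial\Omega$. Since $g$ is integrable near the origin,
$$
h(t)=t+b\int_0^t\!\!\int_0^sg(r)\,dr\,ds
$$
belongs to $C^1[0,T]\cap C^2(0,T]$, and $1\le h'\le h'(T)$. Let $v=h(\psi)$. Then $v$ vanishes
on $\partial\Omega$, $\nabla v$ is bounded, and $v\ge\psi$, so that $g(v)\le g(\psi)$. By
\eqref{chain}, $-\Delta v\le h'(T)$ and
$$
E:=-\Delta v+K(x)g(v)+|\nabla v|^a\le h'(T)+\sup_\Omega|\nabla v|^a
-\big(b\,|\nabla\psi|^2-K^*\big)g(\psi).
$$
By $(g)$ and the choice of $b$, the right-hand side tends to $-\infty$ as
${\rm dist}(x,\partial\Omega)\to0$. The function $E/f(x,v)$ is therefore continuous in
$\Omega$ and negative outside a compact subset, so it is bounded above. For every $\la>0$
larger than its supremum, $v$ is a strict sub-solution of $(1)_\la$, and $\la\in S$ by
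Proposition \ref{p}.

\medskip
{\it Step 2: if $\la\in S$ and $\mu>\la$, then $\mu\in S$.} A solution $u$ of $(1)_\la$
satisfies $-\Delta u\le\la F(\max u)$ and $\la f(x,u)<\mu f(x,u)$ in $\Omega$. It is thus a
strict sub-solution of $(1)_\mu$, and Proposition \ref{p} applies.

\medskip
{\it Step 3: $\inf S>0$.} Let $u$ solve $(1)_\la$ with $\la\le1$, and let $m=\max u$. Lemma
\ref{lnec} with $M=\la F(m)$ gives $m\le TF(m)$. Since $F(s)=o(s)$, we have $m\le m_0$, with
$m_0$ independent of $\la$ and $u$. We may then use \eqref{nec} with $M=\la F(m_0)$, and the
monotonicity of $g$ gives
$$
K_*\,T\,g\big(\la F(m_0)T\big)\le C_0\,\la F(m_0).
$$
As $\la\to0^+$, the left-hand side tends to $+\infty$ and the right-hand side tends to $0$.
So $S$ contains no small $\la$.

\medskip
By Steps 1--3, $\la^*=\inf S$ lies in $(0,\infty)$ and
$(\la^*,\infty)\subset S\subset[\la^*,\infty)$. This is the assertion of Theorem
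\ref{th2}. \qed

\end{document}
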